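\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}

\title[The upper boundary and the Euclidean algorithm]{The upper boundary of the $\{K_2,K_p,K_q\}$-profile\\ and the Euclidean algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the largest possible $K_q$-density in a graph with given edge density and given $K_p$-density, where $q>p>2$. Blekherman and Raymond recently found the smallest possible value, which is attained by graphs with three kinds of vertices. We show that the largest value has no description of this type, even for edges, triangles and copies of $K_4$. At distance $\eps$ from the complete graph, in any interior direction $\alpha$, we express it up to an error $O(\eps^3)$ through an extremal problem for set systems. We solve that problem exactly whenever the continued fraction of $\alpha$ has large partial quotients, and the answer is computed by the Euclidean algorithm. The coefficient of $\eps^2$ is not differentiable on a dense subset of a Cantor set, and extremal graphs need an unbounded number of distinct codegrees. For the same values of $\alpha$, we also find the maximum density of $4$-cycles in regular graphs of density $\alpha$.
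\end{abstract}

\maketitle

\section{Introduction}

Let $t(H,W)$ be the homomorphism density of a graph $H$ in a graphon $W$, and write $t_j(W)=t(K_j,W)$. The \emph{profile} of a family $\{H_1,\ldots,H_\ell\}$ is the compact set of all vectors $(t(H_1,W),\ldots,t(H_\ell,W))$. It is the closure of the set of such vectors for finite graphs \cite{Lovasz}. For cliques, the following boundaries are known:
\begin{itemize}
\item the upper boundary for two cliques (Kruskal \cite{Kruskal} and Katona \cite{Katona});
\item the lower boundary for $K_2$ and $K_p$ (Razborov \cite{Razborov}, Nikiforov \cite{Nikiforov} and Reiher \cite{Reiher});
\item the lower boundary for $K_p$ and $K_q$ (Ma, Wang and Zhu \cite{MWZ} and Li, Liu and Zhang \cite{LLZ});
\item the lower boundary for $K_2$, $K_p$ and $K_q$ (Blekherman and Raymond \cite{BR}).
\end{itemize}
Each consists of algebraic patches indexed by at most one integer. The last one is attained by a complete multipartite graph with two part sizes together with isolated vertices. Such a graph has at most five distinct codegrees. Specially constructed families of graphs can have far more complicated profiles, as the undecidability theorem of Hatami and Norin \cite{HN} shows.

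The upper boundary for three cliques,
$$
\Phi(\gamma,\delta)=\max\{t_q(W): t_2(W)=\gamma,\ t_p(W)=\delta\},\qquad q>p>2,
$$
was left open in \cite{BR}. We show that it is of a different nature from all the boundaries above: near the complete graph it depends on continued fractions.

For $0<\alpha<1$ and $\eps>0$, put $d=1-\alpha$ and
\begin{equation}\label{eq:coords}
\gamma=1-2\alpha\eps,\qquad \delta=1-p(1-d^{p-1})\eps .
\end{equation}
As $\alpha$ varies, the slope $(1-\delta)/(1-\gamma)$ runs once over the interval from $p/2$ to $\binom p2$. These are the slopes at $(1,1)$ of the two boundaries of the $\{K_2,K_p\}$-profile, so \eqref{eq:coords} covers every interior direction. By Lemma~\ref{lem:g} below, there is a unique polynomial
$$
g(x)=x^{q-1}-c_px^{p-1}+c_2x-c_1
\qquad\text{with}\qquad g(d)=g'(d)=g(1)=0 .
$$
We call $V(y)=g'(d-y)$ its \emph{potential}. For $(p,q)=(3,4)$ we have $g(x)=(x-d)^2(x-1)$ and $V(y)=3y^2+2\alpha y$.

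An \emph{$(a,b)$-design} consists of an interval $\Omega$ of length $a+b$, finitely many step functions $X_u:\Omega\to[0,1]$ of integral $a$, called \emph{rows}, and weights $\mu_u\geq0$ with sum $1$. Put
$$
o_{uv}=\int X_uX_v,\qquad y_{uv}=a-o_{uv}.
$$
When the rows are indicator functions of sets, $o_{uv}$ is the size of an intersection and $y_{uv}$ is the size of a difference. The \emph{energy} of the design is $\sum_{u,v}\mu_u\mu_vV(y_{uv})$, and $E_V(a,b)$ is the supremum of the energy. Replacing every row $X_u$ by $1-X_u$ preserves every $y_{uv}$. Hence $E_V(a,b)=E_V(b,a)$ and $0\leq y_{uv}\leq\min(a,b)$.

\begin{theorem}\label{thm:expansion}
Let $q>p>2$ and $0<\alpha<1$. For all small $\eps>0$, the point \eqref{eq:coords} lies in the $\{K_2,K_p\}$-profile, and
$$
\Phi(\gamma,\delta)=1-q(1-d^{q-1})\eps+\Psi(\alpha)\eps^2+O(\eps^3),
\qquad\text{where}\qquad
\Psi(\alpha)=\frac q2\bigl(g'(1)+E_V(\alpha,1-\alpha)\bigr).
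$$
\end{theorem}

The graphs that attain this bound consist of a large clique and a small clique. The non-neighborhoods of the vertices of the small clique are the rows of a design.

To evaluate $\Psi$, let $\alpha\leq1/2$ and run the Euclidean algorithm:
$$
a_0=1-\alpha,\qquad a_1=\alpha,\qquad a_{j-1}=n_ja_j+a_{j+1},\qquad 0\leq a_{j+1}<a_j .
$$
Thus $(1-\alpha)/\alpha$ has the continued fraction $[n_1;n_2,\ldots]$. The \emph{candidate} $(a_j,a_{j-1})$-design is defined recursively. It has $n_j$ disjoint sets of size $a_j$, each with weight $w$. On the remaining interval, of length $a_j+a_{j+1}$, it has the complements of the rows of the candidate $(a_{j+1},a_j)$-design, with total weight $1-n_jw$. With the best choice of $w$, its energy is
\begin{equation}\label{eq:recursion}
\begin{aligned}
E_j&=\max_w\Bigl\{V(a_j)\bigl(1-n_jw^2-(1-n_jw)^2\bigr)+E_{j+1}(1-n_jw)^2\Bigr\}\\
&=V(a_j)-\left(\frac{n_j}{V(a_j)}+\frac1{V(a_j)-E_{j+1}}\right)^{-1}.
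\end{aligned}
\end{equation}
Here $E_{k+1}=0$ if $a_{k+1}=0$. If the algorithm does not stop, we set $E_{k+1}=0$ and let $k\to\infty$.

Let $\cC_N$ be the set of all $\alpha$, rational or not, for which every $n_j$ is at least $N$. For $N\geq2$, the set $\cC_N\cup\{0\}$ is a Cantor set in which the rationals are dense. Its Hausdorff dimension is at least $1/2$ by a theorem of Good \cite{Good}. Our main result is the following.

\begin{theorem}\label{thm:main}
For all $q>p>2$ there is an $N$ such that
$$
\Psi(\alpha)=\frac q2\bigl(g'(1)+E_1\bigr)\qquad\text{for every }\alpha\in\cC_N .
$$
Moreover, $\Psi$ is not differentiable at any rational point of $\cC_N$.
\end{theorem}

In particular, $\Psi$ is not semialgebraic on any open interval that meets $\cC_N$. The remainders $a_j$ are also visible in every graphon that attains $\Phi$ exactly. Recall that the codegree of $x$ and $x'$ is $\int W(x,z)W(x',z)\,dz$.

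\begin{corollary}\label{cor:codegrees}
Let $N$ be as in Theorem~\ref{thm:main}, and let $\alpha\in\cC_N$. Fix $j\geq1$ with $a_j>0$, and fix $\eta>0$. There is a $c>0$ such that, for all small $\eps$, every graphon attaining $\Phi(\gamma,\delta)$ has a set of pairs of measure at least $c\eps^2$ whose codegrees are within $\eta$ of $d-a_j$.
\end{corollary}

For irrational $\alpha\in\cC_N$, the number of distinct codegrees therefore tends to infinity as $\eps\to0$. So no family of constructions with a bounded number of codegrees attains the upper boundary.

The same proof gives an exact part of the boundary of another three-dimensional profile, that of the edge, the two-edge path and the $4$-cycle.

\begin{theorem}\label{thm:C4}
There is an absolute constant $N$ such that, for every $\alpha\in\cC_N$, the maximum of $t(C_4,W)$ over graphons in which every degree equals $\alpha$ is
$$
\alpha^4+\sum_{j\geq1}n_ja_j^4 .
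$$
\end{theorem}

We do not determine the whole upper boundary. Theorem~\ref{thm:expansion} is asymptotic, and we evaluate $\Psi$ only on $\cC_N$. For $(p,q)=(3,4)$ we expect the formula of Theorem~\ref{thm:main} to hold for all $\alpha\leq1/2$, but we cannot prove this.

The key step is to show that complete blocks split off from an optimal design. The closest earlier result is Chase's proof \cite{Chase} of the Gan--Loh--Sudakov conjecture, where cliques split off from a graph of bounded degree with the most triangles. Variants for regular graphs are studied in \cite{CJK}. In Chase's theorem the leftover piece is a single clique, so the process stops after one step. Here the leftover piece is the complement of a smaller instance of the same problem. Our optimization over weights follows Motzkin and Straus \cite{MS}, and our cleaning argument is an instance of the stability method of Simonovits \cite{Simonovits}.

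\subsection{Strategy and outline}

\begin{itemize}
\item In Section~\ref{sec:expansion}, we prove Theorem~\ref{thm:expansion}. The coefficients of $g$ act as Lagrange multipliers. To first order they force almost every vertex to have degree near $1$ or near $d$. The second-order term is the energy of a design.
\item In Section~\ref{sec:main}, we state two technical lemmas and deduce the remaining results from them. The first says that a nearly optimal design can be cut into disjoint pieces. The second says that all pieces but one may be taken to be single sets.
\item Section~\ref{sec:facts} rewrites the energy as a nonnegative cost, and shows that one term of the cost can be replaced by a term with a small Lipschitz constant. This makes our estimates uniform over all steps of the algorithm.
\item Section~\ref{sec:technical} proves the two technical lemmas.
\end{itemize}

\section{From graphons to designs}\label{sec:expansion}

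\begin{lemma}\label{lem:g}
For $0<d\leq1$, there is a unique polynomial $g(x)=x^{q-1}-c_px^{p-1}+c_2x-c_1$ of the form
$$
g(x)=(x-d)^2(x-1)r(x)
$$
with $r$ a polynomial. Its coefficients depend smoothly on $d$, and $r>0$ on $[0,1]$. If $d<1$, then $g'(1)>0$ and $g'\geq0$ on $[0,d]$.
\end{lemma}

\begin{proof}
By Descartes' rule of signs, a nonzero polynomial with at most $k$ monomials has at most $k-1$ positive roots, counted with multiplicity. So no nonzero combination of $1$, $x$ and $x^{p-1}$ is divisible by $(x-d)^2(x-1)$. The linear system for $c_1,c_2,c_p$ is therefore nonsingular, which gives existence, uniqueness and smoothness. The same rule shows that $c_1\neq0$ and that the monic polynomial $r$ has no positive root. Hence $r>0$ on $[0,1]$.

If $d<1$, then $g'(1)>0>g''(d)$. The polynomial $g'$ has at most two positive roots. One is $d$ and the other lies in $(d,1)$, so $g'>0$ on $(0,d)$.
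\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:expansion}]
Constants in this proof depend only on $p$, $q$ and $\alpha$. Put
$$
\Lambda(W)=\frac{t_q(W)}q-c_p\frac{t_p(W)}p+c_2\frac{t_2(W)}2-c_1,
\qquad G(x)=\int_0^xg .
$$
If $W$ has the densities \eqref{eq:coords}, then the identity $g(1)=g(d)$ gives
$$
t_q(W)=1-q(1-d^{q-1})\eps+q\bigl(\Lambda(W)-G(1)\bigr).
$$
We must therefore show that the maximum of $\Lambda(W)-G(1)$ is $\frac12(g'(1)+E)\eps^2+O(\eps^3)$, where $E=E_V(d,\alpha)$.

Suppose that $W=1$ on $A\times A$ and that $B=[0,1]\setminus A$ has measure $\beta$. For $x,x'\in B$, put
$$
s_x=\int_AW(x,z)\,dz,\qquad s_{xx'}=\int_AW(x,z)W(x',z)\,dz .
$$
Sorting cliques by their number of vertices in $B$ gives
$$
\frac{t_j(W)}j=\frac{(1-\beta)^j}j+\int_Bs_x^{j-1}+\frac{j-1}2\int_{B^2}W(x,x')s_{xx'}^{j-2}+O(\beta^3).
$$
Since $G(1-\beta)=G(1)+\frac12g'(1)\beta^2+O(\beta^3)$, it follows that
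\begin{equation}\label{eq:Lambda}
\Lambda(W)-G(1)=\frac{g'(1)}2\beta^2+\int_Bg(s_x)+\frac12\int_{B^2}W(x,x')g'(s_{xx'})+O(\beta^3).
\end{equation}

\emph{The lower bound.} Take any $(d,\alpha)$-design, with energy $e$. For $d'$ near $d$, mix every row with the constant function $0$ or $1$ so that its integral becomes $d'$. Let $A$ and $B$ be cliques of measures $1-\beta$ and $\beta$. Identify $A$ with $\Omega$ by scaling, divide $B$ in the proportions $\mu_u$, and join the $u$-th part of $B$ to $A$ by the $u$-th row. Then
$$
1-t_j=j\beta\bigl(1-(d')^{j-1}\bigr)+O(\beta^2),
$$
and $t_j$ is continuous in $(\beta,d')$. The map $(b,d')\mapsto(2b(1-d'),\,pb(1-(d')^{p-1}))$ has nonzero Jacobian at $(1,d)$. By Brouwer's theorem, we can therefore meet \eqref{eq:coords} exactly with $\beta=\eps+O(\eps^2)$ and $d'=d+O(\eps)$. Now $g(s_x)=O(\eps^2)$, and \eqref{eq:Lambda} equals $\frac12(g'(1)+e)\eps^2+O(\eps^3)$. The error does not depend on the design, so we may let $e\to E$.

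\emph{The upper bound.} Let $W$ have the densities \eqref{eq:coords}, and fix a small constant $\eta>0$. Let $B$ be the set of vertices of degree less than $1-\eta$, and let $A$ be its complement. Then $\beta=|B|=O(\eps)$. Put
$$
\zeta=\int_{A^2}(1-W),\qquad S=\int_B|s_x-d| .
$$
Counting non-edges gives $2\alpha\eps=\zeta+2\int_B(1-s_x)+O(\eps^2)$, so
\begin{equation}\label{eq:beta}
\beta=\eps+O(\zeta+S+\eps^2).
\end{equation}

Raise $W$ linearly to $1$ on $A\times A$. Throughout this change, each pair in $A$ extends to a clique of any fixed size with density $1-O(\eta+\eps)$. So $\Lambda$ increases by $\frac12(g'(1)+O(\eta+\eps))\zeta$, which is at least $\frac14g'(1)\zeta$ if $\eta$ and $\eps$ are small. We apply \eqref{eq:Lambda} to the new graphon.

For $x\in B$ we have $s_x\leq1-\eta$. Lemma~\ref{lem:g} then gives $g(s_x)\leq-c(s_x-d)^2$ for a constant $c>0$. By the Cauchy--Schwarz inequality, $\int_Bg(s_x)\leq-c'S^2/\eps$ for a constant $c'>0$.

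For each $x\in B$, change the function $W(x,\cdot)1_A$ by $|s_x-d|$ in $L^1$ so that its integral becomes $d$. These functions, with the uniform distribution on $B$, form a limit of $(d,\alpha)$-designs. Indeed, averaging over the cells of finer and finer partitions preserves the row integrals. Their energy $e$ is thus at most $E$ (put $e=0$ if $\beta=0$). Their overlaps satisfy
\begin{equation}\label{eq:overlaps}
|o_{xx'}-s_{xx'}|\leq|s_x-d|+|s_{x'}-d| .
\end{equation}
Since $g'\geq0$ on $[0,d]$, the double integral in \eqref{eq:Lambda} is at most $\beta^2e+O(\eps S)$. Together with \eqref{eq:beta}, this gives
$$
\Lambda(W)-G(1)\leq\frac{g'(1)+e}2\eps^2-\frac{g'(1)}4\zeta-\frac{c'S^2}\eps+O(\eps\zeta+\eps S+\eps^3).
$$
Half of each negative term absorbs the corresponding error term, up to $O(\eps^3)$. This proves the theorem. It also shows that every graphon attaining $\Phi$ satisfies
\begin{equation}\label{eq:extremal}
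e\geq E-O(\eps),\qquad S=O(\eps^2),\qquad \beta=\eps+O(\eps^2). \qedhere
\end{equation}
\end{proof}

\section{The proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{Admissible potentials}

We call a function $V\in C^3[0,1]$ \emph{admissible} if $V(0)=0$ and
$$
\lambda:=V'(0)\geq\frac14,\qquad |V''-1|\leq\frac1{100},\qquad \lambda|V'''|\leq\frac1{100}.
$$
For $t>0$, put $V_t(y)=V(ty)/t^2$. Then
\begin{equation}\label{eq:scaling}
E_V(ta,tb)=t^2E_{V_t}(a,b).
\end{equation}
If $V$ is admissible and $t\leq1$, then so is $V_t$. Its slope at $0$ is $\lambda/t$. This slope grows without bound along the Euclidean algorithm, so our estimates must not depend on $\lambda$.

For admissible $V$ and $M\geq1$, put
$$
\kappa=V(1),\qquad C_V(M)=\frac\kappa{\kappa-E_V(1,M-1)},\qquad \Delta_V(M)=\kappa\bigl(M-C_V(M)\bigr).
$$
Lemma~\ref{lem:cost} will show that these are well defined, that $\Delta_V\geq0$, and that $\Delta_V(n)=0$ for positive integers $n$.

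\subsection{Statements of the technical lemmas}

Suppose that $\Omega$ has length $n+\theta$ with $\theta$ small, and that the rows have size $1$. We expect a good design to consist of $n$ disjoint pieces, which share the extra length $\theta$.

\begin{lemma}[Separation]\label{lem:separation}
There is an absolute constant $\theta_0>0$ such that the following holds for every admissible $V$, every integer $n\geq1$ and every $0\leq\theta\leq\theta_0$.
\begin{enumerate}
\item[(a)] $\Delta_V(n+\theta)=\inf\bigl\{\sum_{i=1}^n\Delta_V(1+t_i): t_i\geq0,\ \sum_it_i=\theta\bigr\}$.
\item[(b)] $\Delta_V(n+\theta')\leq\Delta_V(n+\theta)-(\theta-\theta')/3$ whenever $0\leq\theta'\leq\theta$.
\end{enumerate}
\end{lemma}

To first order, it makes no difference how the extra length is shared. The second lemma says that one piece should receive all of it. Its proof compares a small gain from concentration with the irregular contribution of the next step of the algorithm. This is why the fractional part $\{1/\theta\}$ appears.

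\begin{lemma}[Concentration]\label{lem:concentration}
There is an absolute constant $0<\theta_1\leq\theta_0$ such that the following holds for every admissible $V$, every integer $n\geq1$ and every $0<\theta\leq\theta_1$.
\begin{enumerate}
\item[(a)] $C_V(n+\theta)\leq n-1+\dfrac\kappa{\kappa-V(\theta)/(1+\theta)}$.
\item[(b)] If $\{1/\theta\}\leq\theta_1$, then $C_V(n+\theta)=n-1+C_V(1+\theta)$.
\end{enumerate}
\end{lemma}

\subsection{Completion of the proof}

\begin{proposition}\label{prop:euclid}
Let $N\geq2/\theta_1$ and $\alpha\in\cC_N$. Let $V$ be a function on $[0,\alpha]$ such that a positive multiple of $V_\alpha$ is admissible. Then $E_V(a_j,a_{j-1})=E_j$ for all $j\geq1$ with $a_j>0$.
\end{proposition}

\begin{proof}
Both sides scale linearly with $V$, so we may assume that $V_\alpha$ is admissible. Then so is every $V_{a_j}$. Put $\theta=a_{j+1}/a_j$, so that $a_j+a_{j-1}=(n_j+1+\theta)a_j$. If $\theta>0$, then $\theta$ and $\{1/\theta\}=a_{j+2}/a_{j+1}$ are at most $1/N$. By Lemma~\ref{lem:concentration}(b), \eqref{eq:scaling} and the symmetry of $E_V$,
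\begin{equation}\label{eq:step}
\frac{V(a_j)}{V(a_j)-E_V(a_j,a_{j-1})}=n_j+\frac{V(a_j)}{V(a_j)-E_V(a_{j+1},a_j)} .
\end{equation}
This also holds for $\theta=0$, since $\Delta$ vanishes at integers. So the numbers $E_V(a_j,a_{j-1})$ satisfy the recursion \eqref{eq:recursion}, and this settles the finite case.

In \eqref{eq:recursion}, the derivative of $E_j$ with respect to $E_{j+1}$ lies in $(0,1]$. Also $0\leq E_V(a_{k+1},a_k)\leq V(a_{k+1})$, which tends to $0$. This settles the infinite case.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $V(y)=g'(d-y)$ and $\widetilde V=V_\alpha/(6r(1))$. By Lemma~\ref{lem:g}, as $\alpha\to0$,
$$
\widetilde V'(0)=\frac{r(d)}{3r(1)}\to\frac13,\qquad
\widetilde V''(y)=\frac{g'''(d-\alpha y)}{6r(1)}\to1,\qquad
\widetilde V'''(y)=O(\alpha),
$$
uniformly for $y\in[0,1]$. Choose $N\geq2/\theta_1$ so large that $\widetilde V$ satisfies the three admissibility inequalities strictly whenever $\alpha\leq1/N$. Proposition~\ref{prop:euclid} gives the formula for $\Psi$.

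Now let $\alpha_0\in\cC_N$ be rational, with quotients $n_1,\ldots,n_k$. For $\alpha$ near $\alpha_0$, define $a_2,\ldots,a_{k+1}$ using these same quotients. Then $a_{k+1}$ is a nonconstant affine function of $\alpha$ that vanishes at $\alpha_0$. Let $\widetilde E(\alpha)$ be the value of $E_1$ obtained from \eqref{eq:recursion} by starting with
$$
\overline E_k=V(a_k)\frac{a_{k-1}}{a_k+a_{k-1}}
$$
in place of $E_k$. This is a smooth function of $\alpha$, and it equals $E_V(\alpha,1-\alpha)$ at $\alpha_0$.

We claim that $E_V(\alpha,1-\alpha)\leq\widetilde E(\alpha)$ on both sides of $\alpha_0$. For $k=1$, this says that $\Delta\geq0$. For $k\geq2$, equation \eqref{eq:step} still holds for $j\leq k-2$. For $j=k-1$, Lemma~\ref{lem:concentration}(a) says that the left side of \eqref{eq:step} is at most the right side with $E_V(a_k,a_{k-1})$ replaced by $\overline E_k$. The recursion is increasing, so the claim follows.

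On the side where $a_{k+1}>0$, equation \eqref{eq:step} holds for all $j\leq k-1$. There, Lemma~\ref{lem:separation}(b) with $\theta'=0$ gives $\overline E_k-E_V(a_k,a_{k-1})\geq c\,a_{k+1}$ for some $c>0$. Each step of the recursion has positive derivative. Hence, on that side,
$$
\widetilde E(\alpha)-E_V(\alpha,1-\alpha)\geq c'|\alpha-\alpha_0|
$$
for some $c'>0$. The left side has a local minimum of $0$ at $\alpha_0$, so it is not differentiable there. Since $\widetilde E$ and $g'(1)$ are smooth in $\alpha$, neither is $\Psi$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:codegrees}]
Choose a smooth function $0\leq\varphi\leq1$ with $\varphi(a_j)=1$. Take it supported within $\eta/2$ of $a_j$, and away from $0$ and from the other $a_i$. For small $s>0$, Proposition~\ref{prop:euclid} also applies to $V-s\varphi$. The first line of \eqref{eq:recursion} shows that $E_j$ is strictly increasing in $V(a_j)$ and in $E_{j+1}$. Therefore
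$$
\sigma:=E_V(\alpha,1-\alpha)-E_{V-s\varphi}(\alpha,1-\alpha)>0 .
$$
Let $W$ attain $\Phi$, and consider the rows attached to $B$ in the proof of Theorem~\ref{thm:expansion}. Compare their energies for $V$ and for $V-s\varphi$. By \eqref{eq:extremal}, the mean of $\varphi(y_{xx'})$ over $B^2$ is at least $(\sigma-O(\eps))/s$. So a positive proportion of the pairs in $B^2$ have $|y_{xx'}-a_j|\leq\eta/2$. By \eqref{eq:overlaps} and \eqref{eq:extremal}, the codegree of $x$ and $x'$ differs from $d-y_{xx'}$ by $O(\eps)$ on average. Since $|B|=\eps+O(\eps^2)$, the corollary follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C4}]
Define $W_j$ on an interval of length $a_j+a_{j-1}$ as the disjoint union of $n_j$ cliques of measure $a_j$ and the complement of $W_{j+1}$. Put $W_{k+1}=0$ if $a_{k+1}=0$. The nested intervals shrink, so this defines $W_1$ almost everywhere. Every degree of $W_j$ equals $a_j$. On functions of mean zero, the nonzero eigenvalues of $W_j$ are $a_j$, with multiplicity $n_j$, and the negatives of those of $W_{j+1}$. Hence $t(C_4,W_1)=\alpha^4+\sum_jn_ja_j^4$. The rows of $W_1$ form the candidate design with the weights $w_j^*=a_j/(a_j+a_{j-1})$.

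Now let $W$ be any graphon with all degrees equal to $\alpha$. Its rows form a limit of $(\alpha,1-\alpha)$-designs, in which $y$ has mean $\alpha(1-\alpha)$. Also $t(C_4,W)$ is the mean of $(\alpha-y)^2$. So it suffices to show that $W_1$ maximizes the mean of $y^2$.

Apply Proposition~\ref{prop:euclid} to $V(y)=\lambda y+y^2/2$, and write $E_j=\lambda a_ja_{j-1}/(a_j+a_{j-1})+F_j$. In any $(a,b)$-design the mean of $y$ is at most $ab/(a+b)$, with equality for a constant row. Hence $0\leq F_j\leq a_j^2/2$, and the mean of $y^2/2$ for $W$ is at most $F_1$.

In the first line of \eqref{eq:recursion}, the coefficient of $\lambda$ is a strictly concave function of $w$. Its maximum is $a_ja_{j-1}/(a_j+a_{j-1})$, attained at $w_j^*$. As $\lambda\to\infty$, the optimal $w$ at each step therefore tends to $w_j^*$. Since $F_j\to0$ as $j\to\infty$, uniformly in $\lambda$, it follows that $F_1$ tends to the mean of $y^2/2$ for $W_1$.
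\end{proof}

\section{Analytic facts about designs}\label{sec:facts}

From now on $V$ is admissible, and \emph{all implied constants are absolute}. We drop the subscript $V$ when it is clear. Put
$$
R(y)=V(y)-\lambda y,\qquad \omega=R(1)=\kappa-\lambda,\qquad D(o)=\kappa(1-o)-V(1-o).
$$
Then $0\leq R(y)\leq y^2$, $0\leq R'(y)\leq2y$ and $0.49\leq\omega\leq0.51$. Since $D(0)=D(1)=0$ and $D''(o)=-V''(1-o)$,
\begin{equation}\label{eq:D}
0.49\,o(1-o)\leq D(o)\leq0.51\,o(1-o).
\end{equation}

A \emph{system of length $M$} is a $(1,M-1)$-design whose weights may have any sum. Its \emph{load} is $\rho=\sum_u\mu_uX_u$, and we write $z=\rho-1$. Its \emph{cost} is
$$
\cD=\kappa\int z^2+\sum_{u,v}\mu_u\mu_vD(o_{uv})\geq0 .
$$

\begin{lemma}\label{lem:cost}
We have $E_V(1,M-1)<\kappa$, and $\Delta(M)$ is the infimum of the cost over systems of length $M$. Moreover, $\Delta(M+M')\leq\Delta(M)+\Delta(M')$, and $0\leq\Delta(n+\theta)\leq0.51\theta$ for integers $n\geq1$ and $\theta\geq0$.
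\end{lemma}

\begin{proof}
Multiply the weights of a design of energy $e$ by $m$. Since $\int\rho=m$ and $\sum\mu_u\mu_vo_{uv}=\int\rho^2$, the cost is $\kappa(M-2m)+(\kappa-e)m^2$. This is nonnegative for all $m\geq 0$, so $\kappa-e\geq\kappa/M$. Its minimum over $m$ is $\kappa(M-\kappa/(\kappa-e))$, which proves the first sentence.

Costs add under disjoint unions, because $D(0)=0$. On an interval of length $1+\theta$, the constant row with weight $1+\theta$ has load $1$. By \eqref{eq:D}, its cost is at most $0.51\theta$.
\end{proof}

For a function $h$, define
$$
\cD_h=\int h(z)+\omega\int z^2+\sum_{u,v}\mu_u\mu_vD(o_{uv}).
$$
Thus $\cD_h=\cD$ when $h(z)=\lambda z^2$. Suppose that the rows are partitioned into $k$ classes, with total weights $m_i$ and loads $\rho_i$. Write $u\sim v$ if $u$ and $v$ are in the same class. Expanding $\int z^2$ and using $D(o)+\omega o=\omega-R(1-o)$, we get
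\begin{equation}\label{eq:classes}
\cD_h=\int h(z)+\omega\Bigl(M-k+\sum_i(m_i-1)^2\Bigr)-Q+\Xi,
\end{equation}
where
$$
Q=\sum_{u\sim v}\mu_u\mu_vR(y_{uv}),\qquad
\Xi=\sum_{u\not\sim v}\mu_u\mu_v\bigl(D(o_{uv})+\omega o_{uv}\bigr)\geq\omega\int\Bigl(\rho^2-\sum_i\rho_i^2\Bigr).
$$

The term $\lambda\int z^2$ is very sensitive to changes in the rows when $\lambda$ is large. We therefore truncate it. Let $\theta_0$ be a sufficiently small absolute constant, and put $L=\theta_0^{1/3}$. From now on,
$$
h(z)=\begin{cases}\lambda z^2,&|z|\leq L/(2\lambda),\\ L|z|-L^2/(4\lambda),&\text{otherwise.}\end{cases}
$$
This function is convex, continuously differentiable and $L$-Lipschitz, and $0\leq h(z)\leq\lambda z^2$. The next lemma says that the truncation loses nothing on a single piece.

\begin{lemma}\label{lem:truncation}
If $0\leq t\leq\theta_0$, then every system of length $1+t$ has $\cD_h\geq\Delta(1+t)$.
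\end{lemma}

\begin{proof}
Fix the number of rows and a partition of $\Omega$ on whose cells they are all constant. Choose the entries and weights to minimize $\cD_h$. The minimum exists because the term $\omega\int z^2$ bounds the weights. By Lemma~\ref{lem:cost}, we may assume that $\cD_h\leq\theta_0$. Then $\int z^2=O(\theta_0)$, so the total weight is $m=1+O(\sqrt{\theta_0})$. We use \eqref{eq:classes} with a single class. Every $y_{uv}$ is at most $t$, so $Q=O(\theta_0^2)$.

Stationarity under a common rescaling of the weights gives
$$
\int\rho\,h'(z)+2\omega m(m-1)-2Q=0 .
$$
So the $\rho$-weighted mean of $h'(z)$ is $O(\sqrt{\theta_0})$.

Suppose that $\rho(x)>\rho(x')$. Then some row $u$ of positive weight has $X_u(x)>X_u(x')$. Move a small amount $s$ of its integral from the cell of $x$ to the cell of $x'$. This changes $\int h(z)$ by $s\mu_u\bigl(h'(z(x'))-h'(z(x))\bigr)+o(s)$, and it changes $Q$ by $O(s\mu_u\theta_0)$. By minimality, $0\leq h'(z(x))-h'(z(x'))=O(\theta_0)$.

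Hence $|h'(z)|=O(\sqrt{\theta_0})<L$ everywhere. So $h(z)=\lambda z^2$ everywhere, and $\cD_h=\cD\geq\Delta(1+t)$.
\end{proof}

\section{Proof of the two technical lemmas}\label{sec:technical}

\begin{proof}[Proof of Lemma~\ref{lem:separation}]
In (a), the left side is at most the right side by Lemma~\ref{lem:cost}. For the converse, take a system of length $M=n+\theta$ with $\cD\leq\theta_0$. We will find $t_1,\ldots,t_n$ as in (a) with $\sum_i\Delta(1+t_i)\leq\cD$.

Put $h_1(z)=\max\{h(z),z^2/4\}$. Then $h_1(z)\leq\lambda z^2$, and the one-sided derivatives of $h_1$ are at most $L+|z|/2$ in absolute value. Keep the rows, choose the weights to minimize $\cD_{h_1}$, and discard rows of weight zero. The new value of $\cD_{h_1}$ is at most the original cost. Writing $\phi(o)=\min\{o,1-o\}$, we get from \eqref{eq:D} that
\begin{equation}\label{eq:small}
\int z^2=O(\theta_0),\qquad \sum_{u,v}\mu_u\mu_v\phi(o_{uv})=O(\theta_0).
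\end{equation}

\medskip
\emph{Step 1: The rows form classes.}
For every row $u$, we have $\int X_u|z|\leq\|z\|_2=O(\sqrt{\theta_0})$. Lowering $\mu_u$ does not decrease $\cD_{h_1}$, so
$$
\sum_v\mu_vD(o_{uv})=O\Bigl(L+\int X_u|z|\Bigr)=O(L).
$$
Hence
\begin{equation}\label{eq:rows}
\sum_v\mu_v\phi(o_{uv})=O(L),\qquad \sum_v\mu_vo_{uv}=\int X_u\rho=1+O(L).
\end{equation}
It follows that the set $U(u)=\{v:o_{uv}>1/2\}$ has weight $1+O(L)$.

For any three rows $u,u',v$, we have
\begin{equation}\label{eq:triangle}
|o_{uv}-o_{uu'}|\leq y_{u'v},
\end{equation}
because $X_v-X_{u'}\leq X_v(1-X_{u'})$, and similarly with $v$ and $u'$ exchanged. If $v\in U(u')$, this gives $\phi(o_{uu'})\leq\phi(o_{uv})+\phi(o_{u'v})$. Averaging over $v\in U(u')$ and using \eqref{eq:rows}, we get $\phi(o_{uu'})=O(L)$ for all $u$ and $u'$.

So every overlap is either $O(L)$ or $1-O(L)$. By \eqref{eq:triangle}, the symmetric relation $o_{uv}>1/2$ is transitive. It is also reflexive, because each $U(u)$ is nonempty. Use its $k$ classes in \eqref{eq:classes}. Then $m_i=1+O(L)$, and $y_{uv}=O(L)$ whenever $u\sim v$. By \eqref{eq:small}, both $Q$ and $\Xi$ are $O(\theta_0)$. Now \eqref{eq:classes} gives $M-k\leq O(\theta_0)$, so $k\geq n$.

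\medskip
\emph{Step 2: The classes have their own regions.}
Partition $\Omega$ into regions $\Omega_i$ by assigning each point to a class with the largest load there. Put
$$
\Sigma=\sum_i\int_{\Omega\setminus\Omega_i}\rho_i=\int\bigl(\rho-\max_i\rho_i\bigr),\qquad Z=|\{\rho<1/2\}| .
$$
Since $\rho^2-\sum_i\rho_i^2\geq\rho(\rho-\max_i\rho_i)$, we have
\begin{equation}\label{eq:Sigma}
\Sigma=O(\Xi+Z)=O(\theta_0).
\end{equation}
Also $\int\rho_i=m_i$ and $\rho_i\leq m_i$, so $m_i(1-|\Omega_i|)\leq\int_{\Omega\setminus\Omega_i}\rho_i$. Therefore
$$
\sum_i\max\{0,1-|\Omega_i|\}\leq2\Sigma .
$$
This gives $k\leq M+2\Sigma<n+1$, so $k=n$.

Move a set of measure at most $2\Sigma$ from the regions of measure more than $1$ to those of measure less than $1$. Since $M\geq n$, we can arrange that $|\Omega_i|=1+t_i$ with $t_i\geq0$ for every $i$. We still have $\sum_i\int_{\Omega\setminus\Omega_i}\rho_i=O(\Sigma)$.

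\medskip
\emph{Step 3: Cleaning.}
For each row in class $i$, delete its part outside $\Omega_i$ and add the same amount inside $\Omega_i$. This is possible because $|\Omega_i|\geq1$. Keep all weights. The new rows $X'_u$ satisfy
$$
\sum_u\mu_u\|X_u-X'_u\|_1=O(\Sigma).
$$
We compare the terms of \eqref{eq:classes}. The integral of $h(z)$ changes by $O(L\Sigma)$. The second term does not change. Within a class, $y_{uv}=O(L)$ both before and after the change, so $Q$ changes by $O(L\Sigma)$. The term $\Xi$ becomes $0$. Finally, $h_1(z)-h(z)\geq1/16-L\geq1/20$ on the set $\{\rho<1/2\}$. By \eqref{eq:Sigma},
$$
\cD_h(X')\leq\cD_{h_1}(X)-\frac Z{20}-\Xi+O\bigl(L(\Xi+Z)\bigr)\leq\cD_{h_1}(X).
$$
The new system is a disjoint union of systems of lengths $1+t_i$. Lemma~\ref{lem:truncation} gives $\cD_h(X')\geq\sum_i\Delta(1+t_i)$, which proves (a).

\medskip
By (a), it suffices to prove (b) for $n=1$. Take a system of length $1+\theta$ with $\cD\leq\theta_0$. Its total weight is at most $2$. Delete a set of measure $\tau=\theta-\theta'$ from $\Omega$, and refill each row inside the remaining set. By \eqref{eq:classes} with one class, the new value of $\cD_h$ is at most $\cD-\omega\tau+O(L\tau)\leq\cD-\tau/3$. Now apply Lemma~\ref{lem:truncation}.
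\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:concentration}]
Put $\Gamma(t)=C(1+t)-1=E_V(t,1)/(\kappa-E_V(t,1))$. Lemma~\ref{lem:separation}(a) says that
\begin{equation}\label{eq:sup}
C(n+\theta)=n+\sup\Bigl\{\sum_{i=1}^n\Gamma(t_i): t_i\geq0,\ \sum_it_i=\theta\Bigr\}.
\end{equation}
For $0<t\leq\theta\leq1/10$, put
$$
v(t)=\frac{V(t)}t,\qquad \xi(t)=\Delta_{V_t}(1+1/t).
$$
Then $0\leq\xi(t)\leq\{1/t\}$ by Lemma~\ref{lem:cost}. By \eqref{eq:scaling}, we have $E_V(t,1)=V(t)(1-1/C')$, where $C'=1+1/t-t\xi(t)/v(t)$. Substituting gives
\begin{equation}\label{eq:H}
\frac t{\Gamma(t)}=H_0(t)+H_1(t),\qquad
H_0(t)=\frac{\kappa(1+t)}{v(t)}-t,\qquad
H_1(t)=\frac{\kappa t^3\xi(t)}{v(t)\bigl(v(t)-t^2\xi(t)\bigr)}\geq0 .
\end{equation}
Note that $1/4\leq\lambda\leq v(t)\leq\kappa\leq4\lambda$.

\medskip
\emph{Step 1: The smooth term decreases.}
From $v(t)=\int_0^1V'(st)\,ds$ we get $v'\geq0.49$ and $|v''|\leq1/(300\lambda)$ on $[0,1]$. Since $\kappa=v(1)$, for $t\leq1/10$ we have
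$$
0.44\leq\kappa-v(t)\leq v'(t)+\frac1{300\lambda}.
$$
Therefore
$$
v^2H_0'=v(\kappa-v)-\kappa(1+t)v'
\leq-v'(\kappa-v)+\frac v{300\lambda}-t\kappa v'
\leq-0.49\,t\kappa .
$$
Integrating, we find an absolute constant $c>0$ such that
\begin{equation}\label{eq:gain}
H_0(t)-H_0(\theta)\geq\frac{c\,\theta(\theta-t)}\lambda\qquad\text{for }0<t\leq\theta .
\end{equation}
In particular, $\Gamma(t)\leq t/H_0(\theta)$. So \eqref{eq:sup} gives $C(n+\theta)\leq n+\theta/H_0(\theta)$, which is the bound in (a).

\medskip
\emph{Step 2: The irregular term does not cancel this gain.}
Suppose that $\theta'=\{1/\theta\}\leq\theta_1$. We claim that
\begin{equation}\label{eq:loss}
H_1(\theta)-H_1(t)\leq\frac{c\,\theta(\theta-t)}\lambda\qquad\text{for }0<t\leq\theta .
\end{equation}
We have $H_1(\theta)=O(\theta^3\theta'/\lambda)$. So \eqref{eq:loss} holds if $\theta-t\geq K\theta^2\theta'$, where $K$ is a large absolute constant.

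Suppose instead that $\theta-t<K\theta^2\theta'$. If $\theta_1$ is small enough, then $t\geq\theta/2$ and $0\leq1/t-1/\theta\leq2K\theta'$. So $1/t$ and $1/\theta$ have the same integer part, and $\{1/t\}\leq(2K+1)\theta_1\leq\theta_0$. Lemma~\ref{lem:separation}(b), applied to $V_\theta$, gives
$$
\xi(\theta)\leq\Delta_{V_\theta}(1+1/t).
$$
Next we compare the costs for the potentials $V_\theta$ and $V_t$. We have
$$
\frac{V_\theta(1)}{V_t(1)}\leq\frac{v(\theta)}{v(t)}=1+O(\theta-t),\qquad
\frac{V_\theta''(y)}{V_t''(y)}=\frac{V''(\theta y)}{V''(ty)}=1+O(\theta-t).
$$
The function $D$ is obtained by integrating the second derivative of the potential against a nonnegative kernel. So the cost of any system for $V_\theta$ is at most $1+O(\theta-t)$ times its cost for $V_t$. By Lemma~\ref{lem:cost},
$$
\xi(\theta)\leq\bigl(1+O(\theta-t)\bigr)\xi(t).
$$
The formula for $H_1$ in \eqref{eq:H} is increasing in $\xi$, and so it now gives $H_1(t)\geq\bigl(1-O((\theta-t)/\theta)\bigr)H_1(\theta)$. Hence
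$$
H_1(\theta)-H_1(t)\leq O\left(\frac{\theta^2\theta'(\theta-t)}\lambda\right),
$$
which proves \eqref{eq:loss} when $\theta_1$ is small enough.

\medskip
By \eqref{eq:H}, \eqref{eq:gain} and \eqref{eq:loss}, we have $\Gamma(t)/t\leq\Gamma(\theta)/\theta$ for all $0<t\leq\theta$. So the supremum in \eqref{eq:sup} equals $\Gamma(\theta)$, which proves (b).
\end{proof}

\end{document}
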